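\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,array,tabularx,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_2}
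\title{Length-Maximal Codes from Flocks:\\Construction, Equivalence, and Nonadditivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $q$-ary code with $q^3$ words and Singleton defect $s$ has length at most $(s+1)(q+1)+1$. The linear codes of this length correspond to the maximal arcs of $\PG(2,q)$, and Alderson asked whether there are codes of this length that are not equivalent to additive codes. We show that, when $q\ge4$ is a power of two, such codes exist for every admissible positive defect. Each flock of the quadratic cone of $\PG(3,q)$, $q$ even, and each additive subgroup of $\F_q$ of order $r\ge2$ give a length-maximal code of defect $r-2$. Linear flocks return the arcs of Denniston. For $r\ge4$ and a nonlinear flock, the code is not equivalent to an additive code, or to any subgroup of a product of groups of order $q$. We determine all equivalences between these codes; in particular, the flock can be recovered from the code. Conversely, every length-maximal code of defect two in a natural class defined by quadratic forms comes from a flock. The question remains open for MDS codes, and we obtain no new parameters in odd characteristic.
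\end{abstract}

\noindent\textbf{Keywords:} nonlinear codes; Singleton defect; two-distance codes; maximal arcs; flocks; $q$-clans.

\smallskip
\noindent\textbf{MSC 2020:} 94B25; 51E21; 51E20; 05B15.

\section{Introduction}

Let $\cC$ be an $(n,q^k,d)_q$ code, that is, a collection of $q^k$ words of length $n$ on $q$ symbols whose least Hamming distance is $d$. The integer $k\ge2$ is its dimension, and $s=n-k+1-d$ is its Singleton defect. Alderson \cite{Alderson} calls $\cC$ \emph{length-maximal} when it meets the bound $n\le(s+1)(q+1)+k-2$. He shows that for $q\ge4$ and $s\ge1$ this forces $k\le4$, and that $k=4$ forces $s=q-2$. Thus three is the largest dimension in which a range of defects is available. In that dimension it is convenient to put $r=s+2$, and length-maximality reads
\begin{equation}\label{eq:parameters}
n=(r-1)(q+1)+1,\qquad d=n-r.
\end{equation}
Two distinct words of such a code agree in $0$ or $r$ coordinates, and either $r\mid q$ or $r=q+1$.

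A linear code with the parameters \eqref{eq:parameters} is the same thing as a maximal arc of degree $r$ in $\PG(2,q)$, a nonempty point set meeting every line in $0$ or $r$ points. The degrees $q$ and $q+1$ belong to the affine plane and to the whole plane. For $1<r<q$, Denniston \cite{Denniston} constructed arcs of every degree dividing $q$ when $q$ is even, and Mathon \cite{Mathon} generalized his construction. Ball, Blokhuis, and Mazzocca \cite{BBM} showed that there are none when $q$ is odd. Additive codes with these parameters were studied by Alderson and Ball \cite{AldersonBall}. They include the $(21,9^3,18)_9$ code arising from Mathon's perp-system \cite{DDHM}, which has no linear counterpart. For unrestricted codes with distances $d$ and $n$, see Boyvalenkov et al.\ \cite{BDZZ}.

Does equality in the length bound force an additive structure? This question is raised in \cite[Section~6]{Alderson}. For $r=q$ and $r=q+1$ the codes are symmetric nets and affine designs, and standard switching methods apply. The substantial case is $r<q$, where, to our knowledge, every previously known example is equivalent to an additive code. We show that the answer is negative in characteristic two for every admissible $r\ge4$, including the fixed defect $s=2$ over arbitrarily large alphabets.

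We view a Denniston code as a union of $q$ cosets of a two-dimensional subcode. The coset representatives are the multiples of one anisotropic binary quadratic form. The distance calculation uses only that the \emph{differences} of these forms are anisotropic, and this is the condition that defines a flock of a quadratic cone. We prove the following.
\begin{enumerate}
\item \textbf{Codes from flocks.} Let $q$ be a power of two. Every flock of the quadratic cone of $\PG(3,q)$ and every additive subgroup $R\le\F_q$ of order $r\ge2$ give a code with the parameters \eqref{eq:parameters} (Theorem~\ref{thm:construction}).

\item \textbf{Nonadditivity and reconstruction.} For $r\ge4$, the code is equivalent to an additive code if and only if the flock is linear (Theorem~\ref{thm:nonadditive}). For nonlinear flocks we describe every equivalence between two such codes. The code determines the flock up to equivalence, and determines $R$ up to scalars and field automorphisms (Theorem~\ref{thm:reconstruction}).

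\item \textbf{All positive defects.} Let $q>2$ be a power of two or an odd prime; these are the alphabets for which \cite{Alderson} finds all defects that occur in dimension three. Every positive defect that occurs is attained by a length-maximal code not equivalent to an additive code (Corollary~\ref{cor:all_defects}). For $q=2^e\ge8$ there are at least $(q-2)/(6e)$ inequivalent codes of this kind with defect two (Theorem~\ref{thm:count}).
\end{enumerate}
The construction gives only linear codes when $r=2$, so the MDS case of the question is not settled here. Nor do we decide whether new parameter sets occur in odd characteristic.

Flocks have been linked with maximal arcs before. Hamilton and Thas \cite{HamiltonThas}, and De Clerck, De Winter, and Maes \cite{DDM}, relate Mathon arcs to partial flocks that satisfy an additive closure condition. In their work the planes of the partial flock correspond to the conics of a single arc, and hence to sets of coordinates of a linear code. Here the planes of a complete flock correspond to sets of codewords, and no closure condition is imposed.

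Section~\ref{sec:construction} recalls the facts we need about flocks and constructs the codes. Section~\ref{sec:equivalence} determines their equivalences. Section~\ref{sec:existence} draws the consequences for existence. Section~\ref{sec:converse} proves a converse in defect two and explains why the method is confined to even characteristic. Section~\ref{sec:open} lists the questions that remain.

\section{Flocks and the construction}\label{sec:construction}

\subsection{Conventions and quadratic forms}

An \emph{equivalence} between two codes consists of a bijection between their coordinate sets, together with a bijection of the symbols in each coordinate, that carries one code onto the other. An equivalence from a code to itself that fixes every coordinate is an \emph{autotopy}. A code is \emph{isotopically transitive} if its autotopies act transitively on its words; this property is preserved by equivalence.

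An \emph{additive} code is an additive subgroup of $\F_q^n$. More generally, a \emph{group code} is a subgroup of a direct product of $n$ groups of order $q$. Left multiplication by a codeword is an autotopy, so every group code is isotopically transitive. We call a code \emph{nonadditive} if it is not equivalent to an additive code.

\begin{theorem}[Alderson {\cite[Theorem~3.3 and Lemma~3.7]{Alderson}}]\label{thm:alderson}
In a length-maximal $(n,q^3,d)_q$ code of defect $s$, two distinct words agree in $0$ or $s+2$ coordinates. Moreover, either $s=q-1$ or $(s+2)\mid q$.
\end{theorem}

Fix a set $\cP\subset\F_q^2$ containing one representative of each of the $q+1$ points of $\PG(1,q)$. Unless we say otherwise, $q=2^e$, and $\Tr:\F_q\to\F_2$ is the absolute trace. Let $\cQ$ be the three-dimensional space of binary quadratic forms
\[
F=\alpha X^2+\beta XY+\gamma Y^2
\]
over $\F_q$, and write $\beta(F)$ for the middle coefficient. The subspace $\cS=\{F\in\cQ:\beta(F)=0\}$ consists of the squares of linear forms. By a \emph{zero} of a form we mean a zero in $\cP$. A form without zeros is \emph{anisotropic}. The following count is standard.

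\begin{lemma}\label{lem:zeros}
A nonzero form $F=\alpha X^2+\beta XY+\gamma Y^2$ has exactly one zero if $\beta=0$, and exactly $1+(-1)^{\Tr(\alpha\gamma/\beta^2)}$ zeros if $\beta\ne0$.
\end{lemma}

\begin{proof}
If $\beta=0$, then $F$ is the square of a nonzero linear form. If $\beta\ne0$ and $\alpha=0$, then $F=Y(\beta X+\gamma Y)$ has two zeros. If $\alpha\beta\ne0$, the substitution $X=(\beta/\alpha)tY$ turns $F=0$ into $t^2+t=\alpha\gamma/\beta^2$. This has two solutions when the right side has trace zero, and none otherwise.
\end{proof}

In particular, evaluation at three distinct points of $\cP$ is an isomorphism $\cQ\to\F_q^3$.

We also regard the two-dimensional space $\cS$ as a Desarguesian affine plane. Its lines are the sets $\{S\in\cS:S(x)=z\}$ with $x\in\cP$ and $z\in\F_q$, so its parallel classes are indexed by $\cP$. Every collineation of this plane is a semilinear bijection followed by a translation. Those that fix every parallel class are the maps $S\mapsto\mu S+W$ with $\mu\in\F_q^*$ and $W\in\cS$.

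\subsection{Flocks and clans}

A \emph{flock} of the quadratic cone $X_0X_2=X_1^2$ in $\PG(3,q)$ is a partition of the points other than the vertex into $q$ plane sections. A \emph{$q$-clan} is a set $\cF$ of $q$ forms in $\cQ$ such that the difference of any two distinct members is anisotropic. The two notions are equivalent \cite{Thas}; see also \cite{CardinaliPayne}. Indeed, the plane $X_3=\alpha X_0+\beta X_1+\gamma X_2$ meets the cone in the points
\[
(x_0^2,\ x_0x_1,\ x_1^2,\ F(x)),\qquad x=(x_0,x_1)\in\cP,
\]
and two such sections are disjoint exactly when the difference of their forms has no zero.

If $\cF$ is a $q$-clan, then $F\mapsto F(x)$ is a bijection $\cF\to\F_q$ for every $x\in\cP$. By Lemma~\ref{lem:zeros}, so is $F\mapsto\beta(F)$. The flock and the clan are \emph{linear} if the planes share a line, or equivalently if $\cF$ is an affine line of $\cQ$.

For $\theta\in\operatorname{Aut}(\F_q)$ and $A\in\mathrm{GL}(2,q)$, put
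\begin{equation}\label{eq:h}
h(F)=F^\theta\circ A,
\end{equation}
where $\theta$ is applied to the coefficients. This is a semilinear bijection of $\cQ$, and $\beta(h(F))=\det(A)\,\beta(F)^\theta$. Two clans $\cF,\cF'$ are \emph{equivalent} if $\cF'=\rho\,h(\cF)+F_0$ for some such $h$, some $\rho\in\F_q^*$, and some $F_0\in\cQ$. Their flocks are then related by a collineation preserving the cone.

We use three known results.

\begin{theorem}\label{thm:flocks}
Let $q$ be a power of two.
\begin{enumerate}
\item \textup{(Thas \cite{Thas})} A flock whose planes have a common point is linear. Equivalently, the differences of the members of a nonlinear $q$-clan span $\cQ$ over $\F_q$.
\item \textup{(Johnson \cite{Johnson})} Every semifield flock is linear. Equivalently, a $q$-clan that is an additive subgroup of $\cQ$ is linear.
\item A nonlinear $q$-clan exists for every $q=2^e\ge8$. One may take the Fisher--Thas--Walker flock \cite{FisherThas} when $e$ is odd, and the Subiaco flock \cite{CPPR} when $e$ is even.
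\end{enumerate}
\end{theorem}

\subsection{The codes}

\begin{definition}\label{def:code}
Let $\cF$ be a $q$-clan, let $R$ be an additive subgroup of $\F_q$ of order $r\ge2$, and put $R^*=R\setminus\{0\}$. The code $\cC(\cF,R)$ has coordinate set $\{\infty\}\cup(\cP\times R^*)$. Its words $c(F,S)$, for $F\in\cF$ and $S\in\cS$, are given by
\begin{equation}\label{eq:words}
c(F,S)_\infty=\beta(F),\qquad c(F,S)_{x,\lambda}=F(x)+\lambda S(x).
\end{equation}
For $x\in\cP$, the set $B_x=\{\infty\}\cup(\{x\}\times R^*)$ of $r$ coordinates is called a \emph{bundle}.
\end{definition}

The trace calculation in the next proof is the one that underlies the arcs of Denniston and Mathon \cite{Denniston,Mathon}. We apply it to each pair of members of the clan separately.

\begin{theorem}[Codes from flocks]\label{thm:construction}
The code $\cC(\cF,R)$ is a length-maximal code of dimension three and defect $r-2$. If $S\ne S'$, then $c(F,S)$ and $c(F,S')$ agree exactly on the bundle $B_x$, where $x$ is the zero of $S+S'$.
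\end{theorem}

\begin{proof}
Take distinct pairs $(F,S)$ and $(F',S')$, and put $G=F+F'$ and $T=S+S'$. The two words agree at $(x,\lambda)$ if and only if $x$ is a zero of $G+\lambda T$.

If $G=0$, then $T$ is a nonzero square and has a single zero $x$. The words agree exactly on $B_x$, and hence in $r$ coordinates.

Suppose that $G\ne0$, and write $G=\alpha X^2+\beta XY+\gamma Y^2$ and $T=uX^2+vY^2$. Since $G$ is anisotropic, Lemma~\ref{lem:zeros} gives $\beta\ne0$ and $\Tr(\alpha\gamma/\beta^2)=1$. In particular, the words differ at $\infty$. Using $\Tr(z^2)=\Tr(z)$, we obtain
\begin{equation}\label{eq:trace}
\Tr\left(\frac{(\alpha+\lambda u)(\gamma+\lambda v)}{\beta^2}\right)=1+\Tr(\lambda\kappa),
\qquad
\kappa=\frac{\alpha v+\gamma u}{\beta^2}+\frac{\sqrt{uv}}{\beta}.
\end{equation}
Thus $G+\lambda T$ has $1-(-1)^{\Tr(\lambda\kappa)}$ zeros. This expression vanishes at $\lambda=0$, so the number of agreements is
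\[
\sum_{\lambda\in R}\left(1-(-1)^{\Tr(\lambda\kappa)}\right).
\]
The map $\lambda\mapsto(-1)^{\Tr(\lambda\kappa)}$ is a character of $R$. The sum is $0$ if the character is trivial, and $r$ otherwise.

The length is $n=(r-1)(q+1)+1>r$. Hence the $q^3$ words are distinct and $d=n-r$, which gives \eqref{eq:parameters}.
\end{proof}

\begin{example}\label{ex:denniston}
Let $\cF=\F_qN$ with $N$ anisotropic. Then $\cC(\cF,R)$ is linear. Up to scalars, it has a generator matrix with columns $(1,0,0)$ and $(N(x),\lambda x_0^2,\lambda x_1^2)$. Taking square roots of the coordinates carries these points to
\[
\{(1,y_0,y_1):N(y_0,y_1)\in R\},
\]
which is a Denniston arc of degree $r$. Adding a fixed form to every member of a clan only translates the code. Thus every linear clan gives a code equivalent to a Denniston code.
\end{example}

\begin{example}\label{ex:ftw}
Let $e$ be odd, and put $F_t=tX^2+t^2XY+t^3Y^2$ for $t\in\F_q$. For $t\ne t'$ and $w=t/(t+t')$,
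\[
\frac{(t+t')(t^3+t'^3)}{(t^2+t'^2)^2}=1+w+w^2
\]
has trace one. Hence the forms $F_t$ make up a $q$-clan, that of the Fisher--Thas--Walker flock. It is nonlinear for $q\ge8$. The words of the corresponding code have entries
\[
t^2\quad\text{and}\quad(t+\lambda u)x_0^2+t^2x_0x_1+(t^3+\lambda v)x_1^2,
\qquad t,u,v\in\F_q.
\]
With $q=8$ and $r=4$ this is a $(28,8^3,24)_8$ code. Theorem~\ref{thm:nonadditive} below shows that it is nonadditive.
\end{example}

\begin{remark}\label{rem:hyperoval}
For fixed $\lambda\in R^*$, the map $(F,S)\mapsto F+\lambda S$ is a bijection $\cF\times\cS\to\cQ$. The projection of $\cC(\cF,R)$ onto $\{\infty\}\cup(\cP\times\{\lambda\})$ is therefore the linear $[q+2,3,q]_q$ code of a conic and its nucleus, whatever the flock. Thus $\cC(\cF,R)$ is assembled from $r-1$ linear MDS codes with a common coordinate, and the flock prescribes how their words are matched. When $r=2$ there is nothing to match, and the code is linear.
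\end{remark}

\section{Equivalence structure}\label{sec:equivalence}

Throughout this section, $\cF,\cF'$ are $q$-clans and $R,R'$ are additive subgroups of $\F_q$ of the same order $r\ge4$. We write $c'(F,S)$ for the words of $\cC(\cF',R')$.

\subsection{Autotopies and nonadditivity}

An equivalence may use arbitrary permutations of the symbols. We first show that, if it respects the bundles, then these permutations are affine in every coordinate $(x,\lambda)$.

\begin{lemma}\label{lem:affine}
Let $\varphi:\cC(\cF,R)\to\cC(\cF',R')$ be an equivalence that sends $\infty$ to $\infty$ and each coordinate $(x,\lambda)$ to a coordinate $(x,\lambda')$, where $\lambda'$ may depend on both $x$ and $\lambda$. Then there are $\mu\in\F_q^*$, a bijection $F\mapsto\bar F$ from $\cF$ to $\cF'$, and forms $W_F\in\cS$ such that
\[
\varphi(c(F,S))=c'(\bar F,\mu S+W_F).
\]
For each coordinate $(x,\lambda)$, the quantity
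\begin{equation}\label{eq:constant}
\frac{\bar F(x)}{\lambda'}+\frac{\mu F(x)}{\lambda}+W_F(x)
\end{equation}
does not depend on $F\in\cF$.
\end{lemma}

\begin{proof}
The symbol at $\infty$ determines $F$. Hence $\varphi(c(F,S))=c'(\bar F,g_F(S))$ for a bijection $F\mapsto\bar F$ and permutations $g_F$ of $\cS$. If $\pi$ is the symbol bijection used at $(x,\lambda)$, then
\begin{equation}\label{eq:symbol}
\pi\bigl(F(x)+\lambda S(x)\bigr)=\bar F(x)+\lambda'\,g_F(S)(x).
\end{equation}
For fixed $F$, it follows that $S(x)=S'(x)$ if and only if $g_F(S)(x)=g_F(S')(x)$. Thus $g_F$ is a collineation of $\cS$ fixing every parallel class, and $g_F(S)=\mu_FS+W_F$ with $\mu_F\ne0$.

As $S$ varies, $z=F(x)+\lambda S(x)$ takes every value in $\F_q$, and \eqref{eq:symbol} becomes
\[
\pi(z)=\frac{\mu_F\lambda'}{\lambda}\,z+\lambda'\left(\frac{\bar F(x)}{\lambda'}+\frac{\mu_FF(x)}{\lambda}+W_F(x)\right).
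\]
Since $\pi$ does not depend on $F$, neither do the two coefficients of this affine function.
\end{proof}

\begin{theorem}[Nonadditivity]\label{thm:nonadditive}
For $r\ge4$, the following are equivalent.
\begin{enumerate}
\item The clan $\cF$ is linear.
\item The code $\cC(\cF,R)$ is equivalent to a linear code.
\item The code $\cC(\cF,R)$ is equivalent to an additive code.
\item The code $\cC(\cF,R)$ is equivalent to a group code.
\item The code $\cC(\cF,R)$ is isotopically transitive.
\end{enumerate}
\end{theorem}

\begin{proof}
Example~\ref{ex:denniston} shows that (1) implies (2), and each of (2), (3), and (4) implies the next statement. Assume (5).

Apply Lemma~\ref{lem:affine} to an autotopy, so that $\lambda'=\lambda$. For each coordinate $(x,\lambda)$, the quantity $(\bar F+\mu F)(x)/\lambda+W_F(x)$ is independent of $F$. Since $r\ge4$, we may subtract these expressions for two different values of $\lambda$. Thus $(\bar F+\mu F)(x)$ is independent of $F$ for every $x\in\cP$, and $\bar F=\mu F+F_0$ for a fixed $F_0\in\cQ$.

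Let $H$ be the group of all maps $G\mapsto\mu G+F_0$ of $\cQ$, with $\mu\ne0$, that preserve $\cF$. By (5) and the previous paragraph, $H$ is transitive on $\cF$, so $q$ divides $|H|$. The subgroup $H_0$ of translations has index dividing $q-1$, and hence $q$ divides $|H_0|$. Since $H_0$ acts on the $q$ members of $\cF$ with trivial stabilizers, it acts regularly. Thus $\cF$ is a coset of an additive subgroup of $\cQ$. That subgroup is itself a $q$-clan, and it is linear by Theorem~\ref{thm:flocks}(2). This proves (1).
\end{proof}

\subsection{Dependent coordinates}

To treat arbitrary equivalences, we must recognize the coordinate $\infty$ from the code alone. Call three distinct coordinates \emph{dependent} if any two codewords that agree in two of them also agree in the third. Equivalences preserve dependence. In the linear code of a maximal arc, the dependent triples are the collinear triples. For a nonlinear flock there are far fewer.

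\begin{lemma}\label{lem:dependent}
Let $\cF$ be nonlinear. Three distinct coordinates of $\cC(\cF,R)$ are dependent if and only if they lie in a common bundle. Consequently, $\infty$ is the only coordinate that shares a dependent triple with every other coordinate.
\end{lemma}

\begin{proof}
Each of $\beta(F)$ and $F(x)$ determines $F\in\cF$. By \eqref{eq:words}, any two coordinates of $B_x$ therefore determine $F$ and $S(x)$, and hence all coordinates of $B_x$. So every triple in a bundle is dependent.

Conversely, take a dependent triple. By Theorem~\ref{thm:construction}, each bundle is the exact agreement set of two codewords. If two members of the triple lie in a bundle, then so does the third. Otherwise the triple consists of coordinates $(x_i,\lambda_i)$, $i=1,2,3$, with $x_1,x_2,x_3$ distinct points of $\cP$. Choose nonzero scalars $\nu_i$ with $\sum_i\nu_ix_i=0$. Since the members of $\cS$ are squares of linear forms,
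\[
\sum_{i=1}^3\nu_i^2\,T(x_i)=0\qquad\text{for all }T\in\cS.
\]
Let $F,F'\in\cF$ and $G=F+F'$. There is a form $T\in\cS$ with $T(x_i)=G(x_i)/\lambda_i$ for $i=1,2$. The words $c(F,T)$ and $c(F',0)$ agree in the first two coordinates of the triple, and hence in the third. It follows that
\[
\sum_{i=1}^3\frac{\nu_i^2}{\lambda_i}\,G(x_i)=0.
\]
The left side is a nonzero linear functional of $G\in\cQ$, and it vanishes on all differences of members of $\cF$. This contradicts Theorem~\ref{thm:flocks}(1).

For the last assertion, note that every bundle contains $\infty$ and has at least four members, whereas $(x,\lambda)$ and $(y,\nu)$ share no bundle when $x\ne y$.
\end{proof}

\subsection{The reconstruction theorem}

We need one further observation about quadratic forms.

\begin{lemma}\label{lem:multiplier}
Let $q\ge4$ and $f:\cP\to\F_q$. Suppose that $x\mapsto f(x)G(x)$ agrees on $\cP$ with a member of $\cQ$ for every $G$ in a spanning subset of $\cQ$. Then $f$ is constant.
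\end{lemma}

\begin{proof}
By linearity, the hypothesis holds for every $G\in\cQ$. Given $x,x'\in\cP$, choose two further points $y,z\in\cP$ and a nonzero form $G$ with zeros $y$ and $z$. The form that agrees with $fG$ also vanishes at $y$ and $z$, so it is a scalar multiple of $G$. Since $G(x)$ and $G(x')$ are nonzero, $f(x)=f(x')$.
\end{proof}

\begin{theorem}[Reconstruction of the flock]\label{thm:reconstruction}
Let $\cF$ and $\cF'$ be nonlinear, and let $r\ge4$. The maps induced on codewords by the equivalences $\cC(\cF,R)\to\cC(\cF',R')$ are precisely the maps
\begin{equation}\label{eq:equivalences}
c(F,S)\longmapsto c'\bigl(\rho\,h(F)+F_0,\ \mu\,h(S)+W\bigr),
\end{equation}
where $h$ is as in \eqref{eq:h}, $\rho,\mu\in\F_q^*$, $F_0\in\cQ$, and $W\in\cS$ satisfy
\[
\cF'=\rho\,h(\cF)+F_0,\qquad R'=\frac{\rho}{\mu}\,R^\theta.
\]
In particular, equivalent codes come from equivalent clans.
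\end{theorem}

\begin{proof}
We first check that \eqref{eq:equivalences} comes from an equivalence. With $\lambda'=(\rho/\mu)\lambda^\theta$, the image word has entry
\[
\rho\,h(F+\lambda S)(y)+F_0(y)+\lambda'W(y)
\]
at $(y,\lambda')$. Write $(Ay)^{\theta^{-1}}=\nu x$ with $\nu\in\F_q^*$ and $x\in\cP$. The map $y\mapsto x$ permutes $\cP$, and
\[
h(F+\lambda S)(y)=\bigl(\nu^2\,c(F,S)_{x,\lambda}\bigr)^\theta.
\]
Thus the entry at $(y,\lambda')$ is a bijective function of the original entry at $(x,\lambda)$. The entry at $\infty$ is $\rho\det(A)\beta(F)^\theta+\beta(F_0)$, a bijective function of $\beta(F)$.

Now let $\varphi$ be any equivalence. By Lemma~\ref{lem:dependent}, it sends $\infty$ to $\infty$. The bundles are the agreement sets of the pairs of distinct words that agree at $\infty$, so $\varphi$ sends bundles to bundles. Fix $F_1\in\cF$, and write $\varphi(c(F_1,S))=c'(\bar F_1,g(S))$. Two words $c(F_1,S)$ and $c(F_1,S')$ agree on $B_x$ exactly when $S(x)=S'(x)$. Hence $g$ is a collineation of the affine plane $\cS$.

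Every semilinear bijection of $\cS$ is the restriction of a map \eqref{eq:h}, because $A$ acts on $\cS$ through the squares of its entries. Thus $g$ is such a map $h$ followed by a translation. By the first paragraph, $c(F,S)\mapsto c(h(F),h(S))$ is induced by an equivalence from $\cC(\cF,R)$ to $\cC(h(\cF),R^\theta)$, and $h(\cF)$ is again nonlinear. After composing $\varphi$ with its inverse, we may assume that $g$ is a translation. Then $\varphi$ sends the bundle over $x$ to the bundle over $x$ for each $x\in\cP$, and Lemma~\ref{lem:affine} applies.

In the notation of that lemma, put $G=F+F_1$, $\bar G=\bar F+\bar F_1$, and $U=W_F+W_{F_1}$ for $F\in\cF$. Since \eqref{eq:constant} is independent of $F$,
\begin{equation}\label{eq:difference}
\frac{\bar G(x)}{\lambda'}+\frac{\mu G(x)}{\lambda}=U(x)
\qquad\text{for every coordinate }(x,\lambda).
\end{equation}
Fix distinct $\lambda_1,\lambda_2\in R^*$. Subtracting the corresponding equations gives
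\[
\bar G(x)=\rho(x)\,G(x),\qquad
\rho(x)=\mu\,\frac{1/\lambda_1+1/\lambda_2}{1/\lambda_1'+1/\lambda_2'}\ne0,
\]
where $\rho(x)$ does not depend on $F$. By Theorem~\ref{thm:flocks}(1), the forms $G$ span $\cQ$. Lemma~\ref{lem:multiplier} shows that $\rho(x)$ is a constant $\rho$. Hence $\bar F=\rho F+F_0$ for a fixed $F_0\in\cQ$.

Equation~\eqref{eq:difference} now reads $U(x)=(\rho/\lambda'+\mu/\lambda)G(x)$. Fix $\lambda$. By Lemma~\ref{lem:multiplier}, the factor $\rho/\lambda'+\mu/\lambda$ has the same value $\varepsilon$ for every $x$, and $U=\varepsilon G$. For $F\ne F_1$ we have $U\in\cS$ and $G\notin\cS$, so $\varepsilon=0$ and $U=0$. Therefore $\lambda'=(\rho/\mu)\lambda$, and $W_F$ is independent of $F$. This gives \eqref{eq:equivalences}.
\end{proof}

Together, Theorems~\ref{thm:nonadditive} and~\ref{thm:reconstruction} show that a classification of the length-maximal codes of dimension three and defect two would include a classification of the flocks of the quadratic cone in even characteristic.

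\section{Existence of nonadditive codes}\label{sec:existence}

\subsection{Even prime-power alphabets}

Write $\gauss{e}{i}$ for the number of $i$-dimensional subspaces of $\F_2^e$.

\begin{theorem}\label{thm:count}
Let $q=2^e\ge8$ and $2\le i\le e$. There are nonadditive length-maximal $q$-ary codes of dimension three and defect $2^i-2$. They fall into at least
\[
\frac{1}{e(q-1)}\gauss{e}{i}
\]
equivalence classes. For defect two this bound is $(q-2)/(6e)$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:flocks}(3), there is a nonlinear $q$-clan $\cF$. For each of the $\gauss{e}{i}$ additive subgroups $R$ of order $2^i$, the code $\cC(\cF,R)$ is length-maximal by Theorem~\ref{thm:construction} and nonadditive by Theorem~\ref{thm:nonadditive}. By Theorem~\ref{thm:reconstruction}, if $R$ and $R'$ give equivalent codes, then $R'=aR^\theta$ with $a\in\F_q^*$ and $\theta\in\operatorname{Aut}(\F_q)$. Hence each class arises from at most $e(q-1)$ subgroups. Finally, $\gauss{e}{2}=(q-1)(q-2)/6$.
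\end{proof}

Since $\gauss{e}{i}\ge2^{i(e-i)}$, the number of classes at $i=\lfloor e/2\rfloor$ grows faster than any power of $q$.

\subsection{The two largest defects}

For $s=q-2$ and $s=q-1$, neither flocks nor even characteristic are needed. The next construction is an instance of the known method of altering a classical affine design along one hyperplane; see Jungnickel \cite{Jungnickel} and Kantor \cite{Kantor}. We give it in order to verify nonadditivity for every alphabet size, including $q=3$ and $q=4$.

\begin{proposition}\label{prop:large_defects}
For every prime power $q\ge3$, there are nonadditive length-maximal $q$-ary codes of dimension three with defects $q-2$ and $q-1$.
\end{proposition}

\begin{proof}
Choose distinct points $y_0,y_1,y_2\in\cP$ and a scalar $\nu\in\F_q\setminus\{0,1\}$. For $x\in\cP$ and $b\in\F_q$, put $m(x,b)=\nu$ if $(x,b)=(y_0,0)$, and $m(x,b)=1$ otherwise. For $b\in\F_q$ and a linear form $\ell$ on $\F_q^2$, define a word $w(b,\ell)$ on $\{\infty\}\cup(\cP\times\F_q)$ by
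\[
w(b,\ell)_\infty=b,\qquad w(b,\ell)_{x,\lambda}=m(x,b)\,\ell(x)+\lambda b.
\]
Two words with different values of $b$ agree in exactly one coordinate over each $x\in\cP$, and differ at $\infty$. For $\ell\ne\ell'$, the words $w(b,\ell)$ and $w(b,\ell')$ agree exactly at $\infty$ and in the $q$ coordinates over the zero of $\ell-\ell'$. We therefore have a $(q^2+q+1,q^3,q^2)_q$ code, which is length-maximal of defect $q-1$. After deleting $\infty$ and the coordinates over $y_1$, any two words agree in $0$ or $q$ places. This leaves a $(q^2,q^3,q^2-q)_q$ code, which is length-maximal of defect $q-2$.

If $a,a',a''$ belong to an additive code, then the codeword $a-a'+a''$ agrees with $a''$ wherever $a$ and $a'$ agree, and with $a$ wherever $a'$ and $a''$ agree. The existence of such a fourth word is preserved by equivalence. In either of our two codes, take
\[
a=w(1,\ell),\qquad a'=w(1,0),\qquad a''=w(0,0),
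\]
where $\ell\ne0$ and $\ell(y_2)=0$. Suppose that $w(b,\ell')$ is a fourth word as above. Since $a$ and $a'$ agree in every coordinate over $y_2$, this word vanishes in all those coordinates, and so $b=0$. Since $a'$ and $a''$ agree at each $(x,0)$, we have $m(x,0)\ell'(x)=\ell(x)$ for all $x\ne y_1$. There are $q-1\ge2$ points other than $y_0$ and $y_1$, so $\ell'=\ell$. Then $\nu\ell(y_0)=\ell(y_0)$, which is impossible because $\ell(y_0)\ne0$.
\end{proof}

\begin{corollary}[Defects of nonadditive codes]\label{cor:all_defects}
Let $q$ be a power of two or an odd prime, and let $s\ge1$. A nonadditive length-maximal $q$-ary code of dimension three and defect $s$ exists if and only if $q>2$ and either $s=q-1$ or $(s+2)\mid q$.
\end{corollary}

\begin{proof}
The condition on $s$ is necessary by Theorem~\ref{thm:alderson}. For $q=2$ it leaves only an equidistant $(7,8,4)_2$ code. After one word is sent to zero, the zero sets of the other seven words are triples that meet pairwise in one point. They are the lines of the Fano plane, so the code is the linear simplex code.

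Let $q>2$. Proposition~\ref{prop:large_defects} covers $s=q-2$ and $s=q-1$. Any other admissible positive defect has $q=2^e$ and $s=2^i-2$ with $2\le i<e$, and is covered by Theorem~\ref{thm:count}.
\end{proof}

Table~\ref{tab:status} records the position for every parameter set at which a length-maximal code of dimension three is known to exist.

\begin{table}[!htb]
\centering\small
\caption{Length-maximal codes of dimension three over prime-power alphabets of size $q>2$.}\label{tab:status}
\begin{tabularx}{\linewidth}{@{}l X X@{}}\toprule
Parameters & Additive examples & Nonadditive examples\\\midrule
$q=2^e$, $s=0$ & Hyperovals & Open\\
$q=2^e$, $s=2^i-2$, $2\le i<e$ & Maximal arcs of degree $2^i$ & From every nonlinear flock (Theorems~\ref{thm:construction} and~\ref{thm:nonadditive})\\
$s=q-2$ or $s=q-1$ & Affine plane; simplex code & Proposition~\ref{prop:large_defects}\\
$q=9$, $s=1$ & Mathon's perp-system & Not decided here\\\bottomrule
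\end{tabularx}
\end{table}

\section{Converse results}\label{sec:converse}

\subsection{Defect two}

Remark~\ref{rem:hyperoval} describes a flock code with $r=4$ as three conic codes matched together. Suppose instead that the three families of coset representatives are chosen independently. Length-maximality then forces a single flock to appear.

\begin{theorem}\label{thm:converse}
Let $q\ge4$ be a power of two, and let $F_{j,b}\in\cQ$ be arbitrary forms, for $j\in\{1,2,3\}$ and $b\in\F_q$. Let $\cC$ be the code on $\{\infty\}\cup(\cP\times\{1,2,3\})$ whose words, indexed by $(b,S)\in\F_q\times\cS$, have entry $b$ at $\infty$ and entry $F_{j,b}(x)+S(x)$ at $(x,j)$. If $\cC$ is length-maximal, then it is equivalent to $\cC(\cF,R)$ for a $q$-clan $\cF$ and an additive subgroup $R$ of order four.
\end{theorem}

\begin{proof}
The code has $q^3$ words and length $3q+4$, so its defect is two. By Theorem~\ref{thm:alderson}, distinct words agree in $0$ or $4$ coordinates. Translating the symbols, we may assume that $F_{j,0}=0$ for each $j$.

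Take $b\ne b'$, and write $G_j=F_{j,b}+F_{j,b'}=\alpha_jX^2+\beta_jXY+\gamma_jY^2$. The words indexed by $(b,T)$ and $(b',0)$ agree at $(x,j)$ exactly when $x$ is a zero of $G_j+T$. If some $\beta_j$ were zero, the choice $T=G_j$ would give at least $q+1>4$ agreements. Hence every $\beta_j$ is nonzero, and each $G_j+T$ has zero or two zeros. As the total is $0$ or $4$, an odd number of these three forms are anisotropic. By Lemma~\ref{lem:zeros},
\[
\sum_{j=1}^3\Tr\left(\frac{(\alpha_j+u)(\gamma_j+v)}{\beta_j^2}\right)=1
\qquad\text{for all }u,v\in\F_q.
\]
Setting $v=0$, then $u=0$, and using the nondegeneracy of the trace form gives $\sum_j\gamma_j/\beta_j^2=\sum_j\alpha_j/\beta_j^2=0$. The remaining term in $uv$ then gives $\sum_j1/\beta_j^2=0$. Therefore
\begin{equation}\label{eq:relations}
\sum_{j=1}^3\frac1{\beta_j}=0
\qquad\text{and}\qquad
\sum_{j=1}^3\frac{G_j}{\beta_j^2}=0.
\end{equation}

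Put $\mathbf v_b=(\beta(F_{1,b}),\beta(F_{2,b}),\beta(F_{3,b}))$, so that $\mathbf v_0=\mathbf 0$. By \eqref{eq:relations}, each difference $\mathbf v_b+\mathbf v_{b'}$ with $b\ne b'$ represents a point of the nonsingular conic $Z_1Z_2+Z_1Z_3+Z_2Z_3=0$. If $\mathbf v_b$ and $\mathbf v_{b'}$ were linearly independent, then they and their sum would give three distinct collinear points of this conic. Thus all the $\mathbf v_b$ are multiples of one vector $(1/\lambda_1,1/\lambda_2,1/\lambda_3)$, where the $\lambda_j$ are nonzero and $\lambda_1+\lambda_2+\lambda_3=0$. The set $R=\{0,\lambda_1,\lambda_2,\lambda_3\}$ is an additive subgroup of order four. For every $b$, the scalar $\lambda_j\beta(F_{j,b})$ is independent of $j$, and \eqref{eq:relations} with $b'=0$ gives $\sum_j\lambda_j^2F_{j,b}=0$.

Define
\[
W_b=\frac{\lambda_1F_{1,b}+\lambda_2F_{2,b}}{\lambda_3}\in\cS,
\qquad
F_b=\lambda_1F_{1,b}+\lambda_1W_b.
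\]
Then $\lambda_jF_{j,b}=F_b+\lambda_jW_b$ for $j=1,2$. The same holds for $j=3$, because $\sum_j\lambda_j^2F_{j,b}$ and $\sum_j\lambda_j(F_b+\lambda_jW_b)$ both vanish. After multiplication by $\lambda_j$, the entry at $(x,j)$ of the word indexed by $(b,S)$ is
\[
F_b(x)+\lambda_j(S+W_b)(x).
\]
For $b\ne b'$, the number of agreements between the words indexed by $(b,W_b)$ and $(b',W_{b'})$ is three times the number of zeros of $F_b+F_{b'}$. This number is $0$ or $4$, so it is $0$. Hence $\cF=\{F_b:b\in\F_q\}$ is a $q$-clan. Relabelling the symbol $b$ at $\infty$ as $\beta(F_b)$ gives $\cC(\cF,R)$.
\end{proof}

\subsection{Odd characteristic}

Every code $\cC(\cF,R)$ is a union of cosets of a two-dimensional linear code. Over a field of odd order, no code of that shape can have new parameters.

\begin{proposition}\label{prop:odd}
Let $q$ be any prime power, and let $\cC\subseteq\F_q^n$ be a length-maximal code of dimension three and defect $s$. If $\cC$ is a union of cosets of a two-dimensional $\F_q$-linear code $K$, then there is a linear code with the same parameters. In particular, if $q$ is odd, then $s\ge q-2$.
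\end{proposition}

\begin{proof}
Let $v$ be the difference of two codewords in distinct cosets of $K$. Every nonzero word of $K+\F_qv$ is a scalar multiple of a difference of two words of $\cC$, and so has weight $d$ or $n$. Weight $d$ occurs, since $K$ contains a nonzero word with a zero entry. Thus $K+\F_qv$ is a length-maximal $[n,3,d]_q$ code, and gives a maximal arc of degree $s+2$ in $\PG(2,q)$. For odd $q$, no such arc exists with $1<s+2<q$ \cite{BBM}.
\end{proof}

\section{Open problems}\label{sec:open}

Over alphabets whose size is a power of two or an odd prime, Corollary~\ref{cor:all_defects} answers the additivity question in dimension three for every positive defect. Three problems remain.

\paragraph{The MDS case.}
Is every $(q+2,q^3,q)_q$ code with $q=2^e$ equivalent to an additive code? By Remark~\ref{rem:hyperoval}, the flock leaves no trace in a single conic code. A construction by cosets would require $q$ representatives, not lying on one line modulo the subcode, whose pairwise differences all extend that subcode to hyperoval codes.

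\paragraph{Classification in defect two.}
Theorem~\ref{thm:converse} assumes that the three conic codes share a two-dimensional space of translations. Can this assumption be removed? More generally, for large $q=2^e$, is every nonadditive length-maximal code of dimension three and defect two equivalent to a flock code?

\paragraph{Odd characteristic.}
For $q=p^e$ with $p$ odd, existence at the defects $s=p^i-2$ with $1\le i<e$ is still known only for $(q,s)=(9,1)$ \cite{Alderson,AldersonBall}. The flock codes show that extremality alone does not reduce such existence questions to additive codes. Proposition~\ref{prop:odd} shows that further examples in odd characteristic, if there are any, cannot be unions of cosets of a two-dimensional linear code.

\end{document}
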